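\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\MTP}{\ensuremath{\mathrm{MTP}_2}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}

\title{\bf Total Positivity of Noncentral Root Distributions:\\
The Threshold $\beta=2$ and the Failure in the Real Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The eigenvalues of a central Wishart matrix with identity covariance have a
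density which is multivariate totally positive of order two (\MTP). We decide
whether this persists for noncentral matrices. In every dimension $p\geq2$,
the noncentral density with Dyson index $\beta$ is \MTP{} for all
noncentralities if and only if $\beta\geq2$. For $\beta<2$, and so for real
data, no additional power of the Vandermonde determinant restores the
property. Moreover, the conditional mean of the second eigenvalue can decrease
as the first one grows, under alternatives arbitrarily close to the null. The
same threshold holds for analysis of variance and for canonical correlations
in large samples. For real analysis of variance we give an explicit sample
size from which total positivity fails.
\end{abstract}

\tableofcontents

\section{Introduction}

The invariant tests of Gaussian multivariate analysis are functions of the
roots of a determinantal equation. The joint densities of these roots were
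put in their present form in the sixties by James and Constantine
\cite{J}, \cite{Mu}. Each is the product of a null density and a
hypergeometric function of two matrix arguments. In 1978 Dykstra and Hewett
\cite{DH} observed that the null densities are totally positive in every pair
of roots. In later terminology they are \MTP, or satisfy the FKG condition
\cite{KR}. In particular, conditioning on a larger value of the first root
pushes the second one up. The reason is simple: under the null the roots
interact only through a power of the Vandermonde determinant.

Soon afterwards Perlman and Olkin \cite{PO} used this property to prove that
monotone invariant tests are unbiased. To study the power under alternatives,
they proposed that the hypergeometric factor is totally positive in pairs as
well. Groeneboom and Truax \cite{GT} confirmed this for bivariate noncentral
Wishart matrices with scalar noncentrality, and refuted it for noncentrality
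of rank one. Richards \cite{Ri} showed that the failure is common to the
hypergeometric functions of real and of complex matrix arguments. In the
complex case, where determinantal formulas are available \cite{GR}, he proved
modified total positivity properties.

These counterexamples concern the hypergeometric factor alone. They do not
decide the question for the distribution of the roots, since the Vandermonde
factor of the density acts in the opposite direction. For complex data it
compensates the defect completely. Whether it does so for real data, that is,
whether the theorem of Dykstra and Hewett extends to the noncentral
distributions, has to our knowledge remained open.

In this paper we show that it does not, and we locate the transition. Let
$\beta>0$ be the Dyson index, equal to $1,2,4$ for real, complex and
quaternionic data. For $\beta\geq2$ the noncentral densities are always \MTP.
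For every $\beta<2$, every dimension $p\geq 2$ and every number of degrees of
freedom, the noncentral Wishart density fails to be \MTP{} for some
alternative of rank two. The alternatives have two population roots which are
close but distinct, so they lie outside both cases examined in \cite{GT}.
Both halves of the result come from the sign of the Calogero coupling
$\frac\beta2(\frac\beta2-1)$.

The paper is organized as follows. In section 2 we define the kernels and the
densities, and state the known facts which we use.

In section 3 we prove total positivity for $\beta\geq2$. We replace the
determinants of the complex case by a Feynman--Kac weight on non-colliding
paths. The path picture goes back to Karlin and McGregor \cite{KM}. The
Feynman--Kac form of Dyson's process is well known, and its convexity for
$\beta\geq2$ was used by Wu \cite{Wu} to obtain log-concavity.

Section 4 contains the main tool for $\beta<2$. We compute the kernel and its
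first transversal derivative on the ray where only one sample root is
non-zero. We then find their limit as two population roots merge.

In section 5 we prove the main negative results, Theorems \ref{t-wish},
\ref{t-reg} and \ref{t-man}. In the last section we compare them with the
problem of a non-identity covariance matrix, and list the cases which we do
not decide.

\section{Hypergeometric kernels and root densities}
\subsection{The densities}

Fix $p\geq2$ and $\beta>0$, and put $\theta=\beta/2$. Let
\[
\cC=\{y\in\RR^p:\ y_1>\dots>y_p\},\qquad \cC_+=\cC\cap(0,\infty)^p,\qquad
\Delta(y)=\prod_{i<j}(y_i-y_j).
\]
Let $P_\mu$ and $Q_\mu$ be the Jack polynomials with parameter $1/\theta$ in
the two normalizations of \cite[VI.10]{Mac}. They are proportional,
homogeneous of degree $|\mu|$, and have non-negative coefficients. They vanish
if $\mu$ has more parts than there are non-zero variables. In two variables
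$Q_\mu(t,u)$ is divisible by $(tu)^{\mu_2}$, and
\begin{equation}\label{row}
\sum_{k\geq0}Q_{(k)}(t,u)\,s^k=(1-ts)^{-\theta}(1-us)^{-\theta}.
\end{equation}
Write $(a)_\mu=\prod_i(a-(i-1)\theta)_{\mu_i}$. We always assume that
\[
b:=c-(p-1)\theta>0,\qquad a-c>(p-1)\theta .
\]
\begin{de}
For $m=0,1,2$, summing over partitions with at most $p$ parts, put
\begin{equation}\label{ker}
\cE(x,y)=\sum_\mu\frac{P_\mu(x)Q_\mu(y)}{(p\theta)_\mu},\qquad
F_m(x,y)=\sum_\mu\frac{\big((a)_\mu\big)^m}{(c)_\mu}\,
\frac{P_\mu(x)Q_\mu(y)}{(p\theta)_\mu}.
\end{equation}
For $x_1\geq\dots\geq x_p\geq0$ define the probability densities
\begin{equation}\label{dens}
f_m(x;y)=C_m(x)\,F_m(x,y)\,\Delta(y)^\beta\prod_{i=1}^p\omega_m(y_i),
\qquad y\in\cC_+,
\end{equation}
where $\omega_0(s)=s^{b-1}e^{-s}$ and
$\omega_1(s)=\omega_2(s)=s^{b-1}(1-s)^{a-c-(p-1)\theta-1}$.
For $m=1,2$ the density is restricted to $y_1<1$, and for $m=2$ we require
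$x_1<1$.
\end{de}

Thus $\cE,F_0,F_1,F_2$ are the functions ${}_0F_0$, ${}_0F_1(c)$,
${}_1F_1(a;c)$, ${}_2F_1(a,a;c)$ of two arguments. The first three are entire,
and the last converges for $x_1y_1<1$. All are unchanged under
$(x,y)\mapsto(Rx,y/R)$.

For $\beta=1$, $c=\nu/2$ and $a=(\nu+N)/2$, with integers $\nu,N\geq p$, these
are the classical densities \cite{J}, \cite[Chapters 10, 11]{Mu}. Let $G$ and
$Z$ be independent $p\times\nu$ and $p\times N$ matrices with independent
normal entries of variance one. Let $\EE G_{ii}=\sqrt{2x_i}$, all other means
being zero. Then:
\begin{itemize}
\item $f_0$ is the density of the eigenvalues of $\frac12GG^T$
(the noncentral Wishart case);
\item $f_1$ is the density of the eigenvalues of $GG^T(GG^T+ZZ^T)^{-1}$
(analysis of variance, with $\nu$ hypothesis and $N$ error degrees of freedom);
\item $f_2$ is the density of the squared sample canonical correlations
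between $p$ and $\nu$ variables on $\nu+N$ degrees of freedom, the population
values being $x$.
\end{itemize}

We need three known formulas. The first is the Gelfand--Zetlin integral for
$\cE$ in two variables \cite{OO}, \cite[Section 2]{GM}. Let $\xi$ be a random
variable on $[-1,1]$ with density proportional to $(1-\xi^2)^{\theta-1}$. Then
for $p=2$
\begin{equation}\label{gz}
\cE(x,y)=\EE\,e^{y_1S+y_2S'},\qquad
S=\frac{x_1+x_2}2+\frac{x_1-x_2}2\,\xi,\qquad S'=x_1+x_2-S .
\end{equation}

The second is the Laplace transform of Jack polynomials \cite{BF2}, \cite{BR}.
For $y\in\cC_+$, with $-1/y=(-1/y_1,\dots,-1/y_p)$,
\begin{equation}\label{lap}
\int_{\cC_+}\cE(u,-1/y)\,Q_\mu(u)\,\Delta(u)^{\beta}
\prod_iu_i^{a-(p-1)\theta-1}du=C\,(a)_\mu\,Q_\mu(y)\prod_iy_i^{a},
\end{equation}
where $C>0$ does not depend on $\mu$ or $y$.

The third gives the heat kernels of the Dyson and Laguerre operators
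\cite{BF1}, \cite{Ro}. Let
\[
L_0=\sum_i\big(\sigma(y_i)\partial_i^2+\gamma\,\partial_i\big),\qquad
L=L_0+2\theta\sum_{i\neq j}\frac{\sigma(y_i)}{y_i-y_j}\,\partial_i .
\]
In the {\it Dyson case} $\sigma=\frac12$, $\gamma=0$, and $f(x;y)$ denotes the
probability density
${\rm const}\cdot e^{-(|x|^2+|y|^2)/2}\cE(x,y)\Delta(y)^\beta$ on $\cC$.
In the {\it Laguerre case} $\sigma(s)=s$, $\gamma=b$ and $f=f_0$; here
$C_0(x)={\rm const}\cdot e^{-\sum x_i}$. In both cases $L$ lowers the degree
of symmetric polynomials, $f(x;\cdot)$ has a finite exponential moment, and
for every symmetric polynomial $g$
\begin{equation}\label{heat}
\int f(x;y)\,g(y)\,dy=(e^Lg)(x).
\end{equation}

\subsection{Total positivity}

\begin{de}
A function $g\geq0$ on $\RR^d$ is \MTP{} if
$g(u\vee v)\,g(u\wedge v)\geq g(u)\,g(v)$ for all $u,v$, where $\vee$ and
$\wedge$ are the coordinatewise maximum and minimum.
\end{de}
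Functions on a sublattice, such as $\cC$ or $\cC_+$, are extended by zero.
We use the following standard properties \cite{KR}. Non-negative functions of
one variable are \MTP. The class is closed under products, pointwise limits,
increasing substitutions in the individual variables, and integration over
some of the variables. A smooth positive \MTP{} function on an open set
satisfies $\partial_i\partial_j\log g\geq0$ for $i\neq j$. For functions of two
variables on a convex open sublattice the converse also holds. Thus
$\Delta^\kappa$ is \MTP{} on $\cC$ for $\kappa\geq0$. Finally, if a density is
\MTP, then $\EE[y_2\,|\,y_1]$ is a non-decreasing function of $y_1$.

\begin{lem}\label{l-box}
Let $g$ be continuous on an open sublattice $U\subset\RR^d$. Suppose that
$g_n$ are \MTP{} and that $\int_Ig_n\to\int_Ig$ for each compact box
$I\subset U$. Then $g$ is \MTP.
\end{lem}
\pf The kernel $\one_{|s-s'|\leq\varepsilon}$ is \MTP{} on $\RR^2$. Hence the
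integral of $g_n$ over $u+[-\varepsilon,\varepsilon]^d$ is an \MTP{} function
of $u$. Let $n\to\infty$, divide by $(2\varepsilon)^d$, and let
$\varepsilon\to0$. \epf

\section{Non-colliding paths and total positivity for $\beta\geq2$}

In this section $\theta\geq1$. We treat the Dyson and Laguerre cases together.
Let $Y$ be the diffusion with generator $L_0$, started at a point $x$ of the
chamber. Its coordinates are independent Brownian motions, or independent
squared Bessel processes up to a factor. Let $\tau$ be the first time at which
two coordinates meet, and put
\[
V(y)=\theta(\theta-1)\sum_{i<j}\frac{\sigma(y_i)+\sigma(y_j)}{(y_i-y_j)^2}
\ \geq\ 0 .
\]

\begin{lem}\label{l-fk}
As measures on the chamber,
\begin{equation}\label{fk}
\EE_x\Big[e^{-\int_0^1V(Y_s)ds};\ \tau>1,\ Y_1\in dy\Big]
=\frac{\Delta(x)^\theta}{\Delta(y)^\theta}\,f(x;y)\,dy .
\end{equation}
\end{lem}
\pf The polynomial $L_0\Delta$ is antisymmetric and of lower degree than
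$\Delta$, so it vanishes. Therefore
\[
\Delta^{-\theta}L_0\Delta^\theta
=\theta(\theta-1)\sum_i\sigma(y_i)\Big(\sum_{j\neq i}\frac1{y_i-y_j}\Big)^2=V.
\]
Indeed, the terms with three distinct indices add up to second divided
differences of $\sigma$, which are zero. It follows that
$(L_0-V)(\Delta^\theta g)=\Delta^\theta Lg$.

Let $g$ be a symmetric polynomial. By It\^o's formula
\[
R_s=e^{-\int_0^sV(Y_r)dr}\,\Delta(Y_s)^\theta\,(e^{(1-s)L}g)(Y_s)
\]
is a local martingale for $s<\tau$. Stop it when the smallest gap reaches
$1/n$ or $|Y|$ reaches $n$, and let $n\to\infty$. Since $V\geq0$, the stopped
process is bounded on $[0,1]$ by a polynomial in $\sup_{s\leq1}|Y_s|$, which
is integrable. For the same reason $R_s\to0$ as $s\uparrow\tau$ on
$\{\tau\leq1\}$. Hence $\EE_x[R_1;\tau>1]=\Delta(x)^\theta(e^Lg)(x)$.

Multiply both sides of (\ref{fk}) by $\Delta(y)^\theta/\Delta(x)^\theta$. By
the last identity and (\ref{heat}), the resulting measures give the same
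integral to every symmetric polynomial. So their symmetrizations have the same
moments. One of them has a finite exponential moment, hence they coincide.
\epf

\begin{prop}\label{p-joint}
Let $\beta\geq2$, and let $F$ be one of $\cE,F_0,F_1,F_2$. Then
$\Delta(x)^\theta\Delta(y)^\theta F(x,y)$ is \MTP{} in all $2p$ variables.
The domain is $\cC\times\cC$ for $\cE$ and $\cC_+\times\cC_+$ otherwise, with
$x_1,y_1<1$ for $F_2$.
\end{prop}
\pf We begin with $\cE$ and $F_0$. For $i\neq j$,
\[
-\partial_i\partial_jV=
6\theta(\theta-1)\,\frac{\sigma(y_i)+\sigma(y_j)}{(y_i-y_j)^4}\geq0 .
\]
So $\one_\cC\, e^{-V/n}$ is a product of \MTP{} functions of two variables.
Up to functions of one variable, the transition density of one coordinate of
$Y$ over time $t$ is $e^{ss'/t}$ in the Dyson case and
$\sum_k(ss'/t^2)^k/(k!\,(b)_k)$ in the Laguerre case. Both are \MTP, the second
because $s^k$ is \MTP{} in $(s,k)$. Consequently the density
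$k_n(x,y)$ of
\[
\EE_x\Big[\prod_{l=1}^n\one_\cC(Y_{l/n})\,e^{-V(Y_{l/n})/n};\ Y_1\in dy\Big]
\]
is \MTP{} in $(x,y)$.

The product under the expectation lies in $[0,1]$. On $\{\tau>1\}$ it tends
to $\exp(-\int_0^1V)$. The event $\{\tau=1\}$ is null. If two coordinates
start from the same point, then at each positive time they are in either order
with probability $\frac12$. By Blumenthal's zero-one law both orders occur
immediately. So by the strong Markov property, on $\{\tau<1\}$ the path almost
surely spends an open subinterval of $(0,1)$ outside $\cC$, and the product
vanishes for large $n$. By dominated convergence and Lemma \ref{l-box}, the
density in (\ref{fk}) is \MTP{} in $(x,y)$. It differs from the asserted
function by factors depending on one variable each.

Now let $m=0,1$. All terms being non-negative, (\ref{lap}) gives
\[
F_{m+1}(x,y)=C^{-1}\prod_iy_i^{-a}\int_{\cC_+}F_m(x,u)\,\cE(u,-1/y)\,
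\Delta(u)^{2\theta}\prod_iu_i^{a-(p-1)\theta-1}du .
\]
Multiply by $\Delta(x)^\theta\Delta(y)^\theta$ and use
$\Delta(y)=\Delta(-1/y)\prod y_i^{p-1}$. Up to functions of one variable, the
integrand becomes
\[
\big[\Delta(x)^\theta\Delta(u)^\theta F_m(x,u)\big]\,
\big[\Delta(u)^\theta\Delta(-1/y)^\theta\,\cE(u,-1/y)\big].
\]
Since $s\mapsto-1/s$ is increasing, the assertion for $F_m$ implies the
assertion for $F_{m+1}$. \epf

\begin{te}\label{t-pos}
If $\beta\geq2$, the densities $f_0(x;\cdot)$, $f_1(x;\cdot)$ and
$f_2(x;\cdot)$ are \MTP{} for all admissible $x$, $a$ and $c$.
\end{te}
\pf For $x\in\cC_+$, multiply the function of Proposition \ref{p-joint} by
$\Delta(y)^\theta\prod\omega_m(y_i)$. The remaining $x$ follow by continuity.
\epf

For $\beta=2$ the potential $V$ vanishes, and we are in the determinantal
situation of \cite{GR}, \cite{Ri}.

\section{The kernel near an edge of the chamber}
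\subsection{An exact formula}

In this section $\beta>0$ is arbitrary, $m\in\{0,1\}$, and
\begin{equation}\label{xd}
x^\delta=(1+\delta,\,1-\delta,\,0,\dots,0),\qquad 0<\delta<1 .
\end{equation}
Define $A$ and $B$ by
\[
F_m\big(x^\delta,(t,u,0,\dots,0)\big)=A(t)+B(t)\,u+O(u^2),
\]
and for real $\kappa$ put
\begin{equation}\label{h}
h_{\kappa,\delta}(t)=\frac{B(t)}{A(t)}-\frac\kappa t,\qquad t>0 .
\end{equation}

\begin{lem}\label{l-nec}
If $\Delta(y)^\kappa F_m(x^\delta,y)$ is \MTP{} on $\cC_+$, then
$h_{\kappa,\delta}$ is non-decreasing.
\end{lem}
\pf On $\cC_+$ we have
$\partial_1\partial_2\log F_m+\kappa/(y_1-y_2)^2\geq0$. The kernel is entire,
and is at least $1$ on the closure of $\cC_+$. Letting $y\to(t,0,\dots,0)$
gives $h_{\kappa,\delta}'(t)\geq0$. \epf

Introduce the rational function $r$ and the positive number $\alpha$:
\begin{equation}\label{alpha}
r(k)=\frac{(a+k)^m\,(2\theta+k)}{(c+k)(p\theta+k)},\qquad
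\alpha=r(-\theta)=\frac{(a-\theta)^m}{(c-\theta)(p-1)} .
\end{equation}
Note that $r(k)\to m$ as $k\to\infty$. With $w_k=r(0)r(1)\cdots r(k-1)$, put
\[
\varphi(s)=\sum_{k\geq0}w_k\frac{s^k}{k!},\qquad
\chi(s)=\theta\sum_{k\geq0}\frac{r(k)-\alpha}{k+\theta}\,w_k\frac{s^k}{k!}.
\]

\begin{prop}\label{p-exact}
Let $S=1+\delta\xi$ and $S'=1-\delta\xi$, with $\xi$ as in (\ref{gz}). Then
\begin{equation}\label{AB}
A(t)=\EE\,\varphi(tS),\qquad
B(t)=\EE\big[\alpha S'\varphi(tS)+S\chi(tS)\big].
\end{equation}
\end{prop}
\pf Only partitions with at most two parts contribute to (\ref{ker}). So the
kernel equals $\sum_\mu w_\mu T_\mu(t,u)$, where
\[
w_\mu=\frac{\big((a)_\mu\big)^m(2\theta)_\mu}{(c)_\mu(p\theta)_\mu},\qquad
T_\mu(t,u)=\frac{P_\mu(1+\delta,1-\delta)\,Q_\mu(t,u)}{(2\theta)_\mu}.
\]
Here $w_{(k)}=w_k$, and $w_{(k,1)}=\alpha w_k$ for $k\geq1$. By (\ref{gz}),
$\sum_\mu T_\mu=\EE\,e^{tS+uS'}$.

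The monomial $t^k$ occurs only in $T_{(k)}$. Its coefficient is therefore
$\EE S^k/k!$, which gives the formula for $A$. The monomial $t^ku$ occurs only
in $T_{(k+1)}$ and $T_{(k,1)}$. By (\ref{row}), the coefficients of $t^ku$ and
$t^{k+1}$ in $Q_{(k+1)}$ are in the ratio $\theta(k+1)/(k+\theta)$. Hence the
coefficients of $t^ku/k!$ in $T_{(k+1)}$ and $T_{(k,1)}$ are, respectively,
\[
\frac{\theta}{k+\theta}\,\EE S^{k+1}\qquad\mbox{and}\qquad
\EE[S^kS']-\frac{\theta}{k+\theta}\,\EE S^{k+1}.
\]
The second expression vanishes for $k=0$, as it should. Multiply them by
$r(k)w_k$ and $\alpha w_k$, and sum over $k$ with the weights $t^k/k!$. This
gives the formula for $B$. \epf

\subsection{Merging of two population roots}

For $z>0$ put
\[
\phi(z)=\EE\,e^{z\xi},\qquad v(z)=\frac{\phi'(z)}{\phi(z)}+\frac\theta z .
\]
Integration by parts gives $\phi''+2\theta\phi'/z=\phi$, that is,
\begin{equation}\label{ric}
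v'=1-v^2+\frac{\theta(\theta-1)}{z^2}.
\end{equation}
Also $v(z)\to1$ as $z\to\infty$, since $1$ is the upper end of the support
of $\xi$.

\begin{prop}\label{p-lim}
For fixed $z>0$ and $\kappa$,
\begin{equation}\label{lim}
\lim_{\delta\to0}\frac{h_{\kappa,\delta}\big((z/\delta)^{2-m}\big)-\alpha}
{\delta}=-\alpha\,v(z)-\frac{m(\kappa-\theta)}{z}.
\end{equation}
\end{prop}
\pf For $s>0$ let $\pi_s(k)=w_ks^k/(k!\,\varphi(s))$. This is a probability
distribution on $k\geq0$. Put $n=s^{1/(2-m)}$. We have
\[
\frac{\pi_s(k+1)}{\pi_s(k)}=s\,\frac{r(k)}{k+1},
\]
where $r(k)/(k+1)$ is positive and asymptotic to $k^{m-2}$. So for each
$\eta\in(0,\frac12)$ there is $q<1$ such that, for large $s$, this ratio is at
most $q$ when $k\geq(1+\eta)n$ and at least $1/q$ when $k\leq(1-\eta)n$.
Consequently
\[
\sum_{|k-n|>2\eta n}(1+k)\,\pi_s(k)=O(nq^{\eta n}).
\]
Now $s\varphi'/\varphi$ is the mean of $k$ under $\pi_s$, and $\chi/\varphi$ is
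the mean of the bounded function $\theta(r(k)-\alpha)/(k+\theta)$. Therefore,
as $s\to\infty$,
\begin{equation}\label{as}
\frac{s\varphi'(s)}{n\,\varphi(s)}\to1,\qquad
\frac{n\,\chi(s)}{\varphi(s)}\to\theta(m-\alpha).
\end{equation}

Take $t=(z/\delta)^{2-m}$. For $s$ between $t(1-\delta)$ and $t(1+\delta)$ we
have $\delta n\to z$ uniformly as $\delta\to0$. Integrating the first relation
in (\ref{as}) and using the second, we obtain, uniformly in $\xi\in[-1,1]$,
\[
\frac{\varphi(tS)}{\varphi(t)}\to e^{z\xi},\qquad
\frac{S\,\chi(tS)}{\delta\,\varphi(tS)}\to\frac{\theta(m-\alpha)}z .
\]
Substitution in (\ref{AB}) gives
\[
\frac1\delta\Big(\frac{B(t)}{A(t)}-\alpha\Big)\to
-\alpha\,\frac{\phi'(z)}{\phi(z)}+\frac{\theta(m-\alpha)}z
=-\alpha\,v(z)+\frac{m\theta}z .
\]
Finally $\kappa/(t\delta)\to m\kappa/z$ for both values of $m$. \epf

For $m=0$ the exponent $\kappa$ is absent from the limit (\ref{lim}). On this
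scale the Vandermonde factor is negligible, and everything depends on the
monotonicity of $v$.

\begin{lem}\label{l-v}
If $0<\theta<1$, there are $z_1<z_2$ with $v(z_1)<v(z_2)$.
If $\theta=\frac12$, then $z^2v'(z)>\frac16$ at $z=\sqrt6$.
\end{lem}
\pf Suppose that $v$ is non-increasing. Then $v\geq1$, so
$1-v^2\leq-2(v-1)$. By (\ref{ric}),
\[
\big(e^{2z}(v-1)\big)'\leq-\theta(1-\theta)\,e^{2z}/z^2 .
\]
Thus $e^{2z}(v-1)\to-\infty$, a contradiction.

For $\theta=\frac12$ the function $\phi$ is the Bessel function $I_0$. Put
$M=zI_1/I_0$. Then (\ref{ric}) reads
\begin{equation}\label{M}
zM'=z^2-M^2,\qquad z^2v'=z^2-M^2-M-\tfrac12 .
\end{equation}
The recurrence $I_{j-1}-I_{j+1}=2jI_j/z$ gives the continued fraction
$M=z^2/(2+z^2/(4+\cdots))$. All its remainders are positive, so its odd
convergents are upper bounds. At $z^2=6$ the fifth one gives
\[
M<6/(2+6/(4+6/(6+6/(8+6/10))))=705/379<1.861 .
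\]
Hence $M^2+M<5.325<16/3$, and $z^2v'>6-\frac{16}3-\frac12=\frac16$. \epf

\section{Application to the classical root distributions}
\subsection{Noncentral Wishart matrices}

\begin{te}\label{t-wish}
Let $p\geq2$ and $c>(p-1)\beta/2$. The density $f_0(x;\cdot)$ is \MTP{} for
all $x$ if and only if $\beta\geq2$. If $\beta<2$ and $\kappa$ is any real
number, then $\Delta(y)^\kappa F_0(\varepsilon x^\delta,y)$ is not \MTP{} on
$\cC_+$, for all sufficiently small $\delta>0$ and all $\varepsilon>0$.
\end{te}
\pf The case $\beta\geq2$ is contained in Theorem \ref{t-pos}. Let $\beta<2$.
Take $z_1<z_2$ from Lemma \ref{l-v} and put $t_i=(z_i/\delta)^2$. By
Proposition \ref{p-lim}, for all small $\delta$,
\begin{equation}\label{drop}
t_1<t_2,\qquad h_{\kappa,\delta}(t_1)>h_{\kappa,\delta}(t_2).
\end{equation}
Lemma \ref{l-nec} gives the last assertion for $\varepsilon=1$. Other values of
$\varepsilon$ follow by rescaling $y$. The case $\kappa=\beta$ is the
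assertion about $f_0$. \epf

\begin{ex}
Let $\beta=1$ and $p=\nu=2$. Then
$F_0=\EE\exp\big(2\,{\rm tr}\,\sqrt x\,O_1\sqrt y\,O_2\big)$, where $x,y$ are
diagonal matrices and $O_1,O_2$ are independent and uniform in $O(2)$. With
$s_\pm=\sqrt{x_1}\pm\sqrt{x_2}$ and $u_\pm=\sqrt{y_1}\pm\sqrt{y_2}$ this gives
\[
F_0=\tfrac12\big[I_0(s_+u_+)I_0(s_-u_-)+I_0(s_+u_-)I_0(s_-u_+)\big].
\]
Writing $\rho_\pm$ for the value of $I_1/I_0$ at $s_\pm\sqrt t$, we find
\[
\frac{B(t)}{A(t)}=x_1+x_2-\frac{s_+\rho_++s_-\rho_-}{2\sqrt t}
-(x_1-x_2)\rho_+\rho_- .
\]
At $x=x^\delta$ and $t=(z/\delta)^2$ this is $2-2\delta\,v(z)+o(\delta)$, in
agreement with (\ref{lim}), since $\alpha=2$.
\end{ex}

A density can violate the \MTP{} inequality and still have monotone
conditional distributions. The next theorem shows that this weaker property,
also established for the null in \cite{DH}, is lost as well.

\begin{te}\label{t-reg}
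Let $\beta<2$, $p\geq2$ and $c>(p-1)\beta/2$. There are $\delta\in(0,1)$ and
$0<t_1<t_2$ such that, for all sufficiently small $\varepsilon>0$, the density
$f_0(\varepsilon x^\delta;\cdot)$ satisfies
\[
\EE\big[\,y_2\,\big|\,y_1=t_1/\varepsilon\,\big]\ >\
\EE\big[\,y_2\,\big|\,y_1=t_2/\varepsilon\,\big].
\]
\end{te}
\pf Fix $\delta,t_1,t_2$ for which (\ref{drop}) holds with $\kappa=\beta$, and
write $h=h_{\beta,\delta}$. Let $y'=(y_2,\dots,y_p)$ and
$\Sigma=y_2+\dots+y_p$. Let $\EE_0$ refer to the probability density
proportional to $\Delta(y')^\beta\prod_{j\geq2}\omega_0(y_j)$ on
$y_2>\dots>y_p>0$.

Given $y_1=t/\varepsilon$, the law of $y'$ has, with respect to $\EE_0$, a
density proportional to $H_t(\varepsilon y')$, where
\[
H_t(u)=\one_{u_2<t}\,\prod_{j\geq2}\Big(1-\frac{u_j}t\Big)^\beta\,
\frac{F_0\big(x^\delta,(t,u_2,\dots,u_p)\big)}{A(t)} .
\]
This function is bounded on $u_2\geq\dots\geq u_p\geq0$ and analytic near $0$.
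We have $H_t(0)=1$, and by symmetry each first derivative at $0$ equals $h(t)$.
Hence for fixed $t$, and for all $y'$ and $\varepsilon$,
\[
\big|H_t(\varepsilon y')-1-\varepsilon h(t)\Sigma\big|\leq
{\rm const}\cdot\varepsilon^2\Sigma^2 .
\]
All moments of $\Sigma$ are finite, so
\[
\EE[\,y_2\,|\,y_1=t/\varepsilon\,]=\EE_0\,y_2
+\varepsilon\,h(t)\,{\rm Cov}_0(y_2,\Sigma)+O(\varepsilon^2).
\]
The density defining $\EE_0$ is $e^{-\Sigma}$ times a homogeneous function.
Therefore $\Sigma$ is independent of $y'/\Sigma$, and
${\rm Cov}_0(y_2,\Sigma)=\EE_0[y_2/\Sigma]\,{\rm Var}_0\,\Sigma>0$. It remains
to use $h(t_1)>h(t_2)$. \epf

\subsection{Analysis of variance and canonical correlations}

\begin{cor}\label{c-large}
Fix $\beta<2$, $p\geq2$ and $c>(p-1)\beta/2$, and let $m\in\{1,2\}$. For every
sufficiently large $a$ there is an $x$ with two non-zero entries such that
$\EE[y_2\,|\,y_1]$ fails to be non-decreasing under $f_m(x;\cdot)$. In
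particular, this density is not \MTP.
\end{cor}
\pf Fix $x=\varepsilon x^\delta$ for which Theorem \ref{t-reg} holds. We use
the confluence relations
\[
F_1(x,u/a)\to F_0(x,u),\qquad F_2(x/a,u/a)\to F_0(x,u),\qquad a\to\infty .
\]
They hold uniformly for bounded $u\geq0$. Indeed,
$(a)_\mu/a^{|\mu|}\to1$, and for $a\geq a_0$ this ratio lies between $0$ and
$(a_0+(p-1)\theta)_\mu/a_0^{|\mu|}$. For large $a_0$ this gives a convergent
majorant.

Put $u=ay$. For fixed $u_1$ the remaining variables range over a bounded set,
on which $(1-u_j/a)^{a-c-(p-1)\theta-1}\to e^{-u_j}$ uniformly. Hence
$\EE[u_2\,|\,u_1]$, computed under $f_1(x;\cdot)$ or $f_2(x/a;\cdot)$, tends to
the corresponding conditional mean under $f_0(x;\cdot)$. The strict inequality
of Theorem \ref{t-reg} persists for large $a$. \epf

For real analysis of variance a large sample is not needed.

\begin{te}\label{t-man}
Consider real analysis of variance in dimension $p\geq2$, with $\nu\geq p$
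hypothesis and $N\geq p$ error degrees of freedom. If
\begin{equation}\label{N}
N\geq2(\nu-p+1),
\end{equation}
then there is a noncentrality $x$ for which the density of the roots is not
\MTP. In particular, for $\nu=p$ this happens for every admissible $N$.
\end{te}
\pf First let $p=2$. By (\ref{alpha}) and (\ref{N}),
\[
\alpha=\frac{\nu+N-1}{\nu-1}\geq3 .
\]
For $m=1$, $\kappa=1$ and $\theta=\frac12$, the right side of (\ref{lim}) is
$-\alpha v(z)-1/(2z)$. Its derivative is
$z^{-2}\big(\frac12-\alpha z^2v'(z)\big)$, which is negative at $z=\sqrt6$ by
Lemma \ref{l-v}. So $h_{1,\delta}$ fails to be non-decreasing for small
$\delta$. By Lemma \ref{l-nec}, $\Delta(y)F_1(x^\delta,y)$ violates the \MTP{}
inequality at some pair of points of $\cC_+$. The scaling
$(x,y)\mapsto(Rx,y/R)$ with large $R$ moves these points into the region
$y_1<1$. Thus $f_1(Rx^\delta;\cdot)$ is not \MTP.

Now let $p\geq3$. The roots are the eigenvalues of the orthogonal projection
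of $\RR^\nu\oplus\RR^N$ onto $\RR^\nu$, compressed to the row space of the
matrix $(G\ Z)$. Let $x_1\to\infty$, keeping the noise and $x_2,\dots,x_p$
fixed. The direction of the first row tends to the first basis vector $e_1$.
Almost surely the row space tends to the sum of $\RR e_1$ and the row space of
the matrix obtained by deleting the first row and the first column. Hence
$y_1\to1$, and $(y_2,\dots,y_p)$ converges to the roots of the problem
$(p-1,\nu-1,N)$ with noncentrality $(x_2,\dots,x_p)$.

Suppose that the densities of the problem $(p,\nu,N)$ were all \MTP. Then so
would be the marginal densities of $(y_2,\dots,y_p)$ and, by Lemma
\ref{l-box}, all densities of the problem $(p-1,\nu-1,N)$. This step preserves
(\ref{N}). Repeating it, we contradict the case $p=2$. \epf

If $2\leq\nu<p$, the non-zero roots are distributed as in the problem
$(\nu,p,N+\nu-p)$ \cite[Section 10.4]{Mu}, and the theorem applies with these
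parameters.

\section{Comparison with the covariance problem}

The eigenvalues of a central Wishart matrix with arbitrary covariance have a
density of the form $\Delta(y)^\beta\cE(x,y)$ times functions of one variable.
For $\beta\geq2$ it is \MTP{} by Proposition \ref{p-joint}. For real data,
however, this problem behaves differently from the noncentral one.

\begin{prop}
For $\beta=1$ and $p=2$ the function $\Delta(y)\cE(x,y)$ is \MTP{} on $\cC$
for every $x\in\RR^2$.
\end{prop}
\pf By (\ref{gz}), $\cE=e^{(x_1+x_2)(y_1+y_2)/2}I_0(z)$ with
$z=|x_1-x_2|(y_1-y_2)/2$. Hence
\[
\partial_1\partial_2\log(\Delta\cE)=\frac{1-K(z)}{(y_1-y_2)^2},\qquad
K=z^2(\log I_0)''=z^2-M^2-M .
\]
From (\ref{M}) we get $zK'=K+M-2MK$ and
$z\big(I_0^2(M-K)\big)'=2M^2I_0^2$. Since $M$ and $K$ vanish at $0$, the second
identity shows that $K<M$ for $z>0$. At a first point where $K=1$ we would
therefore have $zK'=1-M<0$, which is impossible. So $K<1$. \epf

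The difference is explained by (\ref{lim}). For $\beta=1$, $m=1$ and
$\kappa=1$, the limit is non-decreasing exactly when
$\alpha\,(K-\frac12)\leq\frac12$. The bivariate covariance problem corresponds
formally to $a=c$, that is, to $\alpha=1$. There the excess of $K$ over
$\frac12$ is too small to overcome the Vandermonde factor. In bivariate
analysis of variance the same excess is multiplied by
$\alpha=(\nu+N-1)/(\nu-1)$, which grows without bound with the sample size.

Thus the noncentral Wishart problem is decided for all $\beta$, $p$ and $c$,
and the other two noncentral problems are decided for all $\beta$ in large
samples. We have not decided the real covariance problem for $p\geq3$, real
analysis of variance when (\ref{N}) fails, or real canonical correlations in
small samples.

\end{document}
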